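\documentclass[11pt,a4paper]{amsart}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,stmaryrd,enumerate,mathrsfs,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Ha}{\mathbb{H}_a^{-1/2-\kappa}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Zb}{Z^{\flat}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{An elementary proof of the variational formula for $\Phi^4_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barashkov and Gubinelli which removes
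the ultraviolet cutoff from the $\Phi^4_3$ measure on a torus and represents
its Laplace transform by a stochastic control problem. The renormalized cost
is an absolutely convergent integral over scales, whose singular terms are
bounded by the variance of one scalar Gaussian polynomial. Convergence follows
by transferring a drift from one cutoff to another with a Fej\'er kernel. No
paraproducts, commutator estimates or $\Gamma$-convergence are needed.
\end{abstract}

\keywords{Euclidean quantum field theory, Bou\'e--Dupuis formula,
renormalization, Wiener chaos.}

\maketitle

\section{Introduction}

Let $\Lambda=(\RR/2\pi L\mathbb{Z})^3$ and let $\vartheta$ be the law of the
Gaussian free field on $\Lambda$ with covariance $(1-\Delta)^{-1}$. For a
coupling constant $\lambda\ge0$, the cutoff $\Phi^4_3$ measures are
\[
 \nu_T(\dd\phi)\propto e^{-V_T(\phi_T)}\vartheta(\dd\phi),\qquad
 V_T(\varphi):=\lambda\int_\Lambda(\varphi^4-a_T\varphi^2-b_T)\,\dd x .
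\]
Here $\phi_T=\rho_T\phi$ is a smooth truncation of $\phi$ to frequencies at
most $T$, specified in Section~\ref{sec:control}. The problem is to choose the
constants $a_T,b_T$ so that $\nu_T$ converges as $T\to\infty$, and to describe
the limit.

Barashkov and Gubinelli~\cite{BG} did this by studying the free energy
\begin{equation}\label{eq:free}
 \cW_T(f):=-\frac1{|\Lambda|}\log\int
 \exp[-|\Lambda|f(\phi)-V_T(\phi_T)]\,\vartheta(\dd\phi)
\end{equation}
as the value of a control problem in which time is the frequency scale. The
purpose of this paper is to give a simpler proof of their main result
\cite[Theorem~1]{BG}.

\begin{theorem}\label{th:main}
Let $\lambda\ge0$ and $\kappa>0$. There are constants $a_T,b_T$, polynomial in
$\lambda$, such that for every continuous $f:\CC^{-1/2-\kappa}\to\RR$ of
linear growth, $\cW_T(f)$ converges as $T\to\infty$ to the finite limit
\[
 \cW(f)=\inf_{u\in\Ha}\E\Big[f(W_\infty+Z_\infty(u))+\Psi_\infty(u)
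 +\lambda\|Z_\infty(u)\|_{L^4}^4
 +\tfrac12\|l(u)\|^2_{L^2(\RR_+\times\Lambda)}\Big].
\]
In this formula
\begin{itemize}
\item the expectation is over a cylindrical Brownian motion $X$ on
 $L^2(\Lambda)$, and $\Ha$ consists of the predictable processes with paths in
 $L^2(\RR_+;H^{-1/2-\kappa})$;
\item $W$ is a Gaussian martingale, and $W_t$ has the law of $\phi_t$ under
 $\vartheta$;
\item $Z(u)$ and $l(u)$ are affine in $u$, and $\Psi_\infty(u)$ is a cubic
 polynomial in $u$. They do not depend on $f$, and are explicit deterministic
 polynomial functions of $u$ and of a family $\WW=(W,\WW^2,\WW^3,\YY)$ of
 polynomials in $X$.
\end{itemize}
\end{theorem}

The objects in the statement are defined in \eqref{eq:noise}, \eqref{eq:Zl}
and \eqref{eq:psi}, with $T=\infty$. The integrand is understood to be
$+\infty$ whenever one of its last two terms is. The weak convergence of
$\nu_T$ follows: the theorem for $\kappa/2$ and
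$f=-\|\cdot\|_{\CC^{-1/2-\kappa/2}}$ gives tightness in $\CC^{-1/2-\kappa}$,
and bounded functions $f$ identify the limit.

The proof in \cite{BG} rests on a paracontrolled expansion of the cost with
three commutator estimates, on the construction of three resonant products as
random distributions, and on $\Gamma$-convergence in a space of laws of
drifts. We replace these ingredients as follows.
\begin{enumerate}[a)]
\item One application of It\^o's formula turns the whole interaction, except
 for its positive quartic term, into a running cost. At each scale this cost
 only involves products of trigonometric polynomials. All of its terms but two
 are integrable over scales by H\"older's inequality.
\item The two remaining terms are the first two Taylor coefficients, at the free
 field, of a single scalar polynomial. The derivatives of a Gaussian polynomial
 are bounded by its standard deviation, so the mass renormalization comes down
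 to one variance computation.
\item The Fej\'er kernel removes high frequencies and increases neither the
 $L^4$ nor the $L^2$ norm. Together with a linear differential equation, it
 turns a drift for one cutoff into an almost equally good drift for any other
 large cutoff, finite or not. This gives the existence of the limit and the
 formula for it at the same time.
\end{enumerate}
Apart from the Bou\'e--Dupuis formula we only use textbook facts. Our
expressions for $l$ and $\Psi_\infty$ differ from those in \cite{BG}, which
contain paraproducts. Our constants depend on $L$, so we do not recover the
volume-independent bounds of \cite[Corollary~1]{BG}, which are not part of
Theorem~\ref{th:main}.

Several ideas are taken from earlier work. From \cite{BG} come the control
problem, the shift by $\YY$, the completion of the square, and the observation
that the low frequencies of the controlled process can be read off its terminal
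value. So does the device of splitting $\WW^2$ to obtain a deterministic
Gronwall constant and then smoothing the remainder of the drift
\cite[Sections~5 and~6]{BG}. Almost optimal drifts at two finite cutoffs were
compared by Oh, Okamoto and Tolomeo \cite{OOT} to prove uniqueness of the limit
for Hartree interactions. Keeping the cutoff separate from the scale parameter
follows Bringmann~\cite{Br}. The polynomial in b) is the nonlinear term of
Polchinski's equation \cite{Po} at lowest order, minus its counterterm;
approximate solutions of that equation are combined with stochastic control for
the sine-Gordon model in \cite{GM}. The inequality in b) is the classical
converse, for polynomials, of the spectral gap inequality on which the
stochastic estimates of \cite{LOTT} are based.

The ultraviolet problem for $\Phi^4_3$ was first solved by phase cell
expansions \cite{GJ,Fe}. Other approaches use multiscale analysis \cite{Be},
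correlation inequalities \cite{BFS} or stochastic quantization \cite{GH}, and
\cite{JP} gives an elementary construction of the dynamics. These works do not
provide a variational formula for the limit. The later variational treatments
of $\Phi^4_3$ that we know of, such as \cite{BG2,CGW,BGu}, build on the
renormalization scheme of \cite{BG}.

Section~\ref{sec:control} introduces the control problem and
Section~\ref{sec:renorm} renormalizes it. We bound its value in
Section~\ref{sec:bounds} and prove Theorem~\ref{th:main} in
Section~\ref{sec:conv}. Two lemmas stated in Section~\ref{sec:renorm} are
proved in Sections~\ref{sec:analytic} and~\ref{sec:stoch}.
Appendix~\ref{app} checks some elementary bounds on Fourier multipliers.

\medskip
\noindent\textbf{Conventions.}
Frequencies $n$ range over $(L^{-1}\mathbb{Z})^3$, and
$\jb n=(1+|n|^2)^{1/2}$. We write $\fint=|\Lambda|^{-1}\int_\Lambda$ and
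$(g,h)=\fint gh$. Fourier coefficients, convolution kernels, the $L^p$ norms
$\|\cdot\|_p$ and the norm of $\cH:=L^2(\RR_+\times\Lambda)$ refer to this
normalized measure. We set $\|g\|_{H^s}=\|\jb\DD^sg\|_2$ and
$\CC^s=B^s_{\infty,\infty}$. Let $\Pi_t$ be the finite-dimensional space of real
trigonometric polynomials with frequencies $\jb n\le t$. We use Bernstein's
inequality $\|g\|_q\lesssim t^{3/p-3/q}\|g\|_p$ for $g\in\Pi_t$ and $p\le q$,
the embeddings $H^1\subset L^6\subset\CC^{-1/2}$, and the compactness in
$\CC^{-1/2-\kappa}$ of closed balls of $\CC^{-1/2-\kappa/2}$; see \cite{BCD}.
Constants are deterministic. They may depend on $L,\lambda,\kappa,\rho,f$, but
not on the scale, the drift or, unless written $C_T$, the cutoff. We assume
$\lambda>0$; for $\lambda=0$ see Remark~\ref{rem:variants}.

\section{The control problem}\label{sec:control}

Let $\rho:\RR_+\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,1/2]$
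and to $0$ on $[1,\infty)$. (The numbers $1/2$ and $1$ only fix constants.
Monotonicity and flatness near the origin are also used in \cite{BG}, and are
spelled out in \cite[Section~2]{BG2}.) For a scale $t>0$ and a cutoff
$T\in[1,\infty]$, define the multipliers
\[
 \rho_t:=\rho(\jb\DD/t),\qquad \rho_\infty:=1,\qquad
 J_t:=\jb\DD^{-1}(\partial_t\rho_t^2)^{1/2},\qquad j_t:=\rho_TJ_t .
\]
The symbols of $J_t$ and $j_t$ are $O(t^{-3/2})$ and are supported in
$t/2\le\jb n\le t$. In particular they vanish for $t\le1$, and
\begin{equation}\label{eq:j}
 j_t=J_t\quad(t\le T/2),\qquad\qquad j_t=0\quad(t\ge2T).
\end{equation}
We also need the Fej\'er multiplier $\theta_t$, with symbol
\[
 \theta_t(n):=\prod_{i=0}^3(1-8|n_i|/t)_+,\qquad n_0:=1 .
\]
It is Lipschitz in $t$. Both $\theta_t$ and its time derivative $\dot\theta_t$
take values in $\Pi_{t/4}$, so that
\begin{equation}\label{eq:orth}
 \theta_tJ_s=\dot\theta_tJ_s=0\qquad(s\ge t).
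\end{equation}

Let $X=|\Lambda|^{-1/2}\sum_iX^ie_i$, where $(e_i)$ is the real orthonormal
trigonometric basis and the $X^i$ are independent standard Brownian motions. A
\emph{drift} is an element $u$ of $\Ha$. Set
\[
 W_t:=\int_0^tJ_s\,\dd X_s,\qquad I_t(u):=\int_0^tJ_su_s\,\dd s .
\]
Integrals of this form lie in $\Pi_t$, and their $n$-th Fourier coefficient is
constant for $t\ge2\jb n$. This defines their value at $t=\infty$, which
inherits any $L^p$ or $H^s$ bound below that is uniform in $t$. The field $W_t$
has covariance $\rho_t^2\jb\DD^{-2}$, so it has the law of $\phi_t$, and
$W_\infty$ has law $\vartheta$. Recall that $\vartheta$ is carried by
$\CC^{-1/2-\varepsilon}$ for every $\varepsilon>0$. In these spaces
$W_t\to W_\infty$ almost surely, by martingale convergence. By Fernique's
theorem and Jensen's inequality, the norms of $W_t$ and $W_\infty-W_t$ have
exponential moments of all orders, uniformly in $t$.

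\begin{lemma}\label{lem:mult}
The following hold for $t\ge1$.
\begin{enumerate}[a)]
\item $\|I_t(u)\|_{H^{s+1}}\le\|u\|_{L^2(\RR_+;H^s)}$ for all $s\in\RR$.
\item The kernel $k$ of either $j_t^2$ or $J_tj_t$ satisfies
 $\fint(1+t|y|)|k(y)|\,\dd y\lesssim t^{-3}$, where $|y|$ is the distance to
 $0$ in $\Lambda$. Hence these operators have norm $O(t^{-3})$ on every $L^p$.
\item $\theta_t$ is a contraction on every $L^p$, and
 $\|(1-\theta_t)g\|_2+t\|\dot\theta_tg\|_2\lesssim t^{-s}\|g\|_{H^s}$ for
 $0\le s\le1$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app}. The next result is due to Bou\'e and Dupuis
\cite{BD} for bounded functionals and was extended by \"Ust\"unel \cite{Us}. We
quote it from \cite[Theorem~1.1]{HW}.

\begin{theorem}\label{th:BD}
Let $w$ be a standard Brownian motion in $\RR^m$ and let $G$ be a measurable
function of its path with $\E|G(w)|+\E e^{-G(w)}<\infty$. Then
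\[
 -\log\E e^{-G(w)}=\inf_v\E\Big[G\Big(w+\int_0^\cdot v_s\,\dd s\Big)
 +\frac12\int_0^\infty|v_s|^2\,\dd s\Big],
\]
where $v$ ranges over the progressively measurable processes with
$\E\int_0^\infty|v_s|^2\dd s<\infty$.
\end{theorem}

To reduce \eqref{eq:free} to finitely many modes, we integrate out the scales
that the interaction does not see. Let $f_\infty:=f$ and, for finite $T$,
\[
 f_T(\varphi):=-|\Lambda|^{-1}\log\E\exp[-|\Lambda|f(\varphi+W_\infty-W_{2T})].
\]
By the exponential moments above, $f_T$ has linear growth uniformly in $T$, and
$f_T(\varphi_T)\to f(\varphi)$ whenever $\varphi_T\to\varphi$ in
$\CC^{-1/2-\kappa}$ as $T\to\infty$. By compactness, therefore,
\begin{equation}\label{eq:fT}
 |f_T(\varphi)|\lesssim1+\|\varphi\|_{\CC^{-1/2-\kappa}},\qquad
 f_T\to f\ \text{ uniformly on balls of }\CC^{-1/2-\kappa/2}.
\end{equation}

\begin{lemma}\label{lem:BD}
Let $\Xi_T(u):=W_{2T}+I_{2T}(u)$. For $T<\infty$,
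\begin{equation}\label{eq:BD}
 \cW_T(f)=\inf_{u:\ \E\|u\|_\cH^2<\infty}\E\Big[f_T(\Xi_T(u))
 +|\Lambda|^{-1}V_T\big(\rho_TW_\infty+\rho_TI_\infty(u)\big)
 +\tfrac12\|u\|_\cH^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:j}, $\rho_TW_\infty=\rho_TW_{2T}$ and
$\rho_TI_\infty=\rho_TI_{2T}$. By independence of increments,
$|\Lambda|\cW_T(f)=-\log\E e^{-G}$ with
$G=|\Lambda|f_T(W_{2T})+V_T(\rho_TW_{2T})$. This depends on finitely many
$X^i$, and Theorem~\ref{th:BD} applies since $V_T$ is bounded below. Write
$v^i=|\Lambda|^{1/2}(u,e_i)$, and take predictable versions. Further components
of $u$ only add to the cost. Letting $u$ depend on the other $X^i$ does not
lower the infimum either, as one sees by conditioning on them.
\end{proof}

\begin{notation}
The letters $Q$ and $Q_t$ stand for nonnegative random variables and measurable
processes which may change from line to line. They may depend on the cutoffs
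but not on the drift, and they satisfy, uniformly in the cutoffs,
\[
 \|Q\|_{L^p(\PP)}\le C_p,\qquad
 \|Q_t\|_{L^p(\PP)}\le C_{p,\varepsilon}\,t^\varepsilon
 \qquad(p<\infty,\ \varepsilon>0,\ t\ge1).
\]
Sums and products of such quantities are of the same type. By Minkowski's
inequality, $\int_1^\infty t^{-1-\delta}Q_t\,\dd t\le Q$ for every $\delta>0$.
\end{notation}

\section{Renormalization}\label{sec:renorm}

Fix $T\in[1,\infty]$; we mostly omit it from the notation. Let
$\WW^1_t:=\rho_TW_t$, let $c_t(y):=\E[\WW^1_t(0)\WW^1_t(y)]$, and define
\begin{equation}\label{eq:noise}
\begin{aligned}
 \WW^2_t&:=(\WW_t^1)^2-c_t(0), &\qquad
 \WW^3_t&:=(\WW_t^1)^3-3c_t(0)\WW^1_t,\\
 \YY_t&:=-4\lambda\int_0^tj_s^2\WW^3_s\,\dd s, &
 \gamma_t&:=48\lambda^2\int_\Lambda c_t(y)^3\,\dd y .
\end{aligned}
\end{equation}
The Wick powers are martingales, with $\dd\WW^2=2\WW^1\dd\WW^1$ and
$\dd\WW^3=3\WW^2\dd\WW^1$. The central object is the polynomial
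\[
 P_t(\varphi):=8\lambda^2\big\|j_t\big(\varphi^3-3c_t(0)\varphi\big)\big\|_2^2
 -\dot\gamma_t\|\varphi\|_2^2 .
\]
At $\varphi=\WW^1_t+h$ the cubic expression equals
$\WW^3_t+3\WW^2_th+3\WW^1_th^2+h^3$. Hence the parts of $P_t(\WW^1_t+h)$ which
are linear and quadratic in $h$ are
\begin{equation}\label{eq:P12}
\begin{aligned}
 P^{(1)}_t(h)&=-12\lambda(\WW^2_th,\dot\YY_t)-2\dot\gamma_t(\WW^1_t,h),\\
 P^{(2)}_t(h)&=72\lambda^2\|j_t(\WW^2_th)\|_2^2
 -12\lambda(\WW^1_th^2,\dot\YY_t)-\dot\gamma_t\|h\|_2^2 .
\end{aligned}
\end{equation}
The next lemma, proved in Section~\ref{sec:stoch}, contains all the
probabilistic estimates we need.

\begin{lemma}\label{lem:stoch}
For $t\ge1$ and $k=1,2,3$,
\begin{equation}\label{eq:size}
\begin{gathered}
 \|\WW^k_t\|_\infty\le t^{k/2}Q_t,\qquad
 |\gamma_t|+t|\dot\gamma_t|\le Q_t,\\
 \|\dot\YY_t\|_\infty\le t^{-3/2}Q_t,\qquad
 \|\YY_t\|_\infty+\|\YY_t\|_{H^{1/4}}\le Q.
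\end{gathered}
\end{equation}
Moreover, simultaneously for all $h\in\Pi_{t/4}$,
\begin{equation}\label{eq:Pbound}
 |P^{(1)}_t(h)|\le t^{-3/2}Q_t\|h\|_{H^1},\qquad
 |P^{(2)}_t(h)|\le t^{-3/2}Q_t\|h\|_{H^1}^2 .
\end{equation}
\end{lemma}

To a drift $u$ we associate the processes
\begin{equation}\label{eq:Zl}
\begin{gathered}
 Z_t:=\rho_TI_t(u),\qquad K_t:=Z_t-\YY_t,\qquad \Zb_t:=\YY_t+\theta_tK_t,\\
 l_t:=u_t+4\lambda j_t(\WW^3_t+3\WW^2_t\Zb_t).
\end{gathered}
\end{equation}
They are adapted, and by \eqref{eq:orth}
\begin{equation}\label{eq:flat}
 \theta_tK_t=\theta_tK_\infty,\qquad \dot\theta_tK_t=\dot\theta_tK_\infty,
 \qquad \dot Z^\flat_t=\dot\YY_t+\dot\theta_tK_t .
\end{equation}
We define $\Psi_T(u):=\int_1^\infty\psi_t\,\dd t$, with the running cost
\begin{equation}\label{eq:psi}
\begin{aligned}
 \psi_t:={}&-P^{(1)}_t(\theta_tK_t)-P^{(2)}_t(\Zb_t)
 +\big(12\lambda\WW^2_t\,(1-\theta_t)K_t+2\gamma_t\Zb_t,\ \dot Z^\flat_t\big)\\
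 &+\big(12\lambda\WW^1_t(\Zb_t)^2+2\gamma_t\WW^1_t,\ \dot\theta_tK_t\big).
\end{aligned}
\end{equation}
Thus $\psi_t$ is a cubic polynomial in $K_t\in\Pi_t$ with random coefficients.
By \eqref{eq:j}, \emph{this polynomial is the same for all cutoffs $T\ge2t$}.
Finally, let
\[
 \cE_T(u):=\lambda\|Z_\infty\|_4^4+\tfrac12\|l\|_\cH^2\in[0,\infty],\qquad
 N:=(1+\cE_T(u))^{1/4}.
\]
In Section~\ref{sec:analytic} we deduce the following pathwise bounds from
Lemmas~\ref{lem:mult} and~\ref{lem:stoch}.

\begin{lemma}\label{lem:analytic}
For every drift and $t\ge1$,
\begin{gather}
 \|\Zb_t\|_4\le Q+\|Z_\infty\|_4,\qquad
 \|u_t-l_t\|_2\le Q_t(1+\|Z_\infty\|_4),\label{eq:an1}\\
 \|K_t\|_{H^{3/4}}+\|I_t(u)\|_6\le QN^2,\label{eq:an2}\\
 |\psi_t|\le t^{-17/16}Q_tN^{23/6}.\label{eq:an3}
\end{gather}
\end{lemma}

What matters in \eqref{eq:an3} is that $17/16>1$ and $23/6<4$. Where $\cE_T$ is
finite, the integral $\Psi_T$ converges absolutely, and \eqref{eq:fT} and
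Young's inequality give
$|f_T(\Xi_T)|+|\Psi_T|\le QN^{23/6}\le Q+\frac12\cE_T$. So the functional
\[
 F_T(u):=\E\big[f_T(\Xi_T(u))+\Psi_T(u)+\cE_T(u)\big],
\]
with integrand $+\infty$ where $\cE_T=\infty$, is defined for all drifts and all
$T\in[1,\infty]$, and
\begin{equation}\label{eq:coercive}
 \tfrac12\E\,\cE_T(u)-C\le F_T(u)\le\tfrac32\E\,\cE_T(u)+C .
\end{equation}
Note that $F_\infty$ is the functional of Theorem~\ref{th:main}. We set
$m_T:=\inf_{u\in\Ha}F_T(u)$.

\begin{lemma}\label{lem:ito}
For $T<\infty$ let
$\beta_t:=-8\lambda^2\|j_t\WW^3_t\|_2^2-P^{(1)}_t(\YY_t)
+2\gamma_t(\WW^1_t,\dot\YY_t)$ and
\[
 a_T:=6c_\infty(0)-\frac{\gamma_\infty}\lambda,\qquad
 b_T:=-3c_\infty(0)^2+\frac1\lambda\Big(\gamma_\infty c_\infty(0)
 +\int_0^{2T}\E\beta_t\,\dd t\Big).
\]
These constants are polynomials in $\lambda$, and with this choice
$\cW_T(f)=m_T$.
\end{lemma}

\begin{proof}
The first claim holds because $\gamma$ and $\beta$ are polynomials in $\lambda$
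divisible by $\lambda^2$.

\textbf{Step 1.} Call $u$ admissible if
$\E[\|u\|_\cH^2+\|Z_\infty\|_4^4]<\infty$. Only such drifts have finite cost in
\eqref{eq:BD}, because
$|\Lambda|^{-1}V_T(\WW^1_\infty+Z_\infty)\ge\frac\lambda2\|Z_\infty\|_4^4
-C_T(1+\|\WW^1_\infty\|_4^4)$. Since $u_t=l_t$ outside $[1,2T]$, the bound
\eqref{eq:an1} shows that $u$ is admissible exactly when $\E\,\cE_T(u)<\infty$,
that is, when $F_T(u)<\infty$. It remains to show that for admissible $u$ the
expectation in \eqref{eq:BD} equals $F_T(u)$.

\textbf{Step 2.} Write $z=\Zb$ and consider
\[
 G_t:=4\lambda(\WW^3_t,Z_t)+6\lambda(\WW^2_t,2z_tZ_t-z_t^2)
 +4\lambda(\WW^1_t,z_t^3)+\gamma_t(2\WW^1_t+z_t,z_t).
\]
After time $2T$ only $z_t$ changes, and $z_t\to Z_\infty$ in $\Pi_T$. Expanding
the potential and using the choice of $a_T$, we find
\begin{equation}\label{eq:expand}
 |\Lambda|^{-1}V_T(\WW^1_\infty+Z_\infty)
 =|\Lambda|^{-1}V_T(\WW^1_\infty)+G_\infty+\lambda\|Z_\infty\|_4^4 .
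\end{equation}
Since $Z$ and $z$ are absolutely continuous, It\^o's formula gives
$\dd G=g\,\dd t+(H,\dd\WW^1)$ with
\begin{align*}
 g&=(l-u,u)+\big(12\lambda\WW^2(Z-z)+12\lambda\WW^1z^2+2\gamma(\WW^1+z),\dot z\big)
 +\dot\gamma\,(2\WW^1+z,z),\\
 H&=12\lambda\WW^2Z+12\lambda\WW^1(2zZ-z^2)+4\lambda z^3+2\gamma z .
\end{align*}
All norms on $\Pi_T$ are equivalent, so \eqref{eq:an1} and \eqref{eq:an2} give
$\|H_t\|_2\le C_TQ_tN^3$. The stochastic integral is constant outside $[1,2T]$,
so the square root of its bracket is at most $C_TQN^3\in L^1(\PP)$. By the
Burkholder--Davis--Gundy inequality it has mean zero.

\textbf{Step 3.} We complete the square:
$(l-u,u)+\frac12\|u\|_2^2=\frac12\|l\|_2^2-\frac12\|l-u\|_2^2$. By
\eqref{eq:P12} and \eqref{eq:Zl},
\[
 \tfrac12\|l-u\|_2^2-12\lambda(\WW^1z^2,\dot\YY)-\dot\gamma\,(2\WW^1+z,z)
 =8\lambda^2\|j\WW^3\|_2^2+P^{(1)}(z)+P^{(2)}(z).
\]
Insert $\dot z=\dot\YY+\dot\theta K$, $Z-z=(1-\theta)K$ and
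$P^{(1)}(z)=P^{(1)}(\YY)+P^{(1)}(\theta K)$ to obtain
\[
 g_t+\tfrac12\|u_t\|_2^2=\tfrac12\|l_t\|_2^2+\psi_t+\beta_t .
\]
Here $\psi_t=0$ for $t\le1$ and $\beta_t=0$ for $t\ge2T$. Integrate in $t$, take
expectations and use \eqref{eq:expand}. The terms which do not depend on $u$
cancel, since the choice of $b_T$ gives
$|\Lambda|^{-1}\E V_T(\WW^1_\infty)=-\int_0^{2T}\E\beta_t\,\dd t$.
\end{proof}

\section{Bounds}\label{sec:bounds}

To construct drifts of finite cost we would like to prescribe $l$ and solve
\eqref{eq:Zl} for $u$. This is a linear equation, but its Gronwall constant is
random. We therefore discard the rare scales at which $\WW^2$ is large. Let
$\chi_t$ be the indicator of the event $\|\WW^2_t\|_\infty\le t^{9/8}$, and set
\[
 A_th:=12\lambda\chi_t\,j_t(\WW^2_th),\qquad
 B_th:=12\lambda(1-\chi_t)\,j_t(\WW^2_th).
\]
We have $1-\chi_t\le(t^{-9/8}\|\WW^2_t\|_\infty)^8\le t^{-1}Q_t$. Hence, with
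operator norms taken on $L^2$,
\begin{equation}\label{eq:AB}
 \|A_t\|\lesssim t^{-3/8},\qquad \|B_t\|\le t^{-3/2}Q_t,\qquad
 \|j_tg\|_4\lesssim t^{-3/4}\|g\|_2,
\end{equation}
the last bound coming from Bernstein's inequality. Define the \emph{remainder}
of a drift $u$ by $v_t:=u_t+4\lambda j_t\WW^3_t+A_t\Zb_t$. Then
\begin{equation}\label{eq:ode}
 \dot K_t=j_t(v_t-A_t\Zb_t),\qquad l_t=v_t+B_t\Zb_t .
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $T\in[1,\infty]$. Every predictable $v$ with paths in $\cH$ is the remainder
of a drift. Moreover $|m_T|\le C$.
\end{lemma}

\begin{proof}
On each interval $[0,\tau]$, the equation
$\dot K_t=j_t(v_t-A_t(\YY_t+\theta_tK_t))$, $K_0=0$, is a linear differential
equation in $\Pi_\tau$. So it has a unique solution, which is adapted. By
Lemma~\ref{lem:mult}a) and \eqref{eq:AB},
\[
 \|K_t\|_4\lesssim\|v\|_\cH+\int_1^ts^{-9/8}(Q+\|K_s\|_4)\,\dd s ,
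\]
and Gronwall's lemma gives $\sup_t\|K_t\|_4\lesssim\|v\|_\cH+Q$. Put
$u_t:=v_t-4\lambda j_t\WW^3_t-A_t(\YY_t+\theta_tK_t)$. The function $u_t-v_t$
has frequencies $\jb n\ge t/2$, so
$\|u_t-v_t\|_{H^{-1/2-\kappa}}\le t^{-1/2-\kappa}Q_t(1+\|v\|_\cH)$. Thus $u$ is
a drift. It satisfies $Z(u)=\YY+K$, so its remainder is $v$.

For $v=0$ we get $\|Z_\infty\|_4\le Q$ and $\|l\|_\cH=\|B\Zb\|_\cH\le Q$. Both
bounds on $m_T$ now follow from \eqref{eq:coercive}.
\end{proof}

\section{Convergence}\label{sec:conv}

We now compare two cutoffs $T$ and $T'$, either of which may be infinite. A
prime marks the objects associated with $T'$ and with a drift $u'$.

\begin{lemma}\label{lem:transfer}
Let $1\le R<\infty$ and $T,T'\in[2R,\infty]$. For every drift $u$ with
$\E\,\cE_T(u)<\infty$ there is a drift $u'$ such that
\[
 \E\,\cE_{T'}(u')\le\E\,\cE_T(u)+CR^{-1/8}\,\E N^4,\qquad
 \sup_t\|K'_t-K_t\|_2\le R^{-1/8}QN^2 .
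\]
\end{lemma}

\begin{proof}
The remainder $v=l-B\Zb$ of $u$ has paths in $\cH$. Let $u'$ be the drift whose
remainder, at cutoff $T'$, is $\theta_Rv$. Set $D_t:=K'_t-\theta_RK_t$, and let
$M$ denote a quantity of the form $Q+\|Z_\infty\|_4$.

Up to time $R$ the objects $j,\WW^k,\YY,A,B$ are the same for both cutoffs.
After time $R$ we have $\theta_Rj_t=\theta_Rj'_t=0$. So
$\theta_Rj_t=j'_t\theta_R$ for all $t$, and \eqref{eq:ode} gives
\[
 \dot D=-j'\big(A'Z'^\flat-\theta_RA\Zb\big),\qquad
 l'-\theta_Rl=B'Z'^\flat-\theta_RB\Zb .
\]
We claim that, for $S=A$ and for $S=B$,
\begin{equation}\label{eq:claim}
 \|S'_tZ'^\flat_t-\theta_RS_t\Zb_t\|_2\lesssim
 (\|S_t\|+\|S'_t\|)\big(\min(1,t/R)\,M+\|D_t\|_2\big).
\end{equation}
Indeed, $Z'^\flat_t=\YY'_t+\theta_t(\theta_RK_\infty+D_t)$ by \eqref{eq:flat},
and $\|K_\infty\|_2\le M$. For $t>R$ it is enough to bound the two terms on the
left separately. For $t\le R$ their difference equals
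\[
 S_t\theta_tD_t-S_t(1-\theta_R)\theta_tK_\infty+(1-\theta_R)S_t\Zb_t,
\]
and $\|(1-\theta_R)g\|_2\lesssim(t/R)\|g\|_2$ for $g\in\Pi_t$ by
Lemma~\ref{lem:mult}c). This proves the claim.

For $S=A$, \eqref{eq:AB} and \eqref{eq:claim} give
$\|\dot D_t\|_4\lesssim t^{-9/8}(\min(1,t/R)M+\|D_t\|_4)$. By Gronwall's lemma,
\[
 \sup_t\|D_t\|_4\le CR^{-1/8}M
\]
with a deterministic constant. The bound on $K'-K=D-(1-\theta_R)K$ follows from
this, Lemma~\ref{lem:mult}c) and \eqref{eq:an2}. For $S=B$ we then get
$\|l'_t-\theta_Rl_t\|_2\le t^{-3/2}(t/R)^{1/8}Q_tM$.

Since $\theta_R\YY_\infty=\theta_R\YY_R=\theta_R\YY'_\infty$, we also have
$Z'_\infty=\theta_RZ_\infty+(1-\theta_R)\YY'_\infty+D_\infty$. By
\eqref{eq:size} the middle term is bounded by $R^{-1/4}Q$ in $L^2$ and by $Q$ in
$L^\infty$, hence by $R^{-1/8}Q$ in $L^4$. As $\theta_R$ is a contraction on
$L^4$ and on $L^2$, we conclude that
\[
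 \|Z'_\infty\|_4\le\|Z_\infty\|_4+CR^{-1/8}M,\qquad
 \|l'\|_\cH\le\|l\|_\cH+R^{-1/8}QM .
\]
Take the fourth moment of the first inequality and the second moment of the
second, and use $\E M^4+\E(QM)^2\lesssim\E N^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:ito} and~\ref{lem:bounds} we have to show that
$m_T\to m_\infty$. Consider any sequence of triples $(R,T,T')$ as in
Lemma~\ref{lem:transfer} with $R\to\infty$. We shall prove that
\begin{equation}\label{eq:goal}
 \limsup\,(m_{T'}-m_T)\le0 .
\end{equation}
Taking first $T=\infty$ and then $T'=\infty$ gives the theorem.

Choose $u$ with $F_T(u)\le m_T+1/R$, and let $u'$ be given by
Lemma~\ref{lem:transfer}. By \eqref{eq:coercive} and Lemma~\ref{lem:bounds},
$\E N^4$ is bounded along the sequence. Therefore $\E N'^4$ is bounded,
$\E\,\cE_{T'}(u')\le\E\,\cE_T(u)+o(1)$, and $\sup_t\|K'_t-K_t\|_2\to0$ in
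probability. Two terms of the functional remain to be compared.

\emph{The running cost.} Fix $t$. Once $R\ge t$, the variables $\psi_t$ and
$\psi'_t$ are the values at $K_t$ and $K'_t$ of one fixed random polynomial on
the finite-dimensional space $\Pi_t$. By \eqref{eq:an2}, $K_t$ is bounded in
probability. Hence $\psi'_t-\psi_t\to0$ in probability. By \eqref{eq:an3} and
H\"older's inequality, this difference is bounded in $L^{47/46}(\PP)$ by
$Ct^{-33/32}$. So it tends to zero in $L^1(\PP)$, and dominated convergence in
$t$ yields $\E|\Psi_{T'}(u')-\Psi_T(u)|\to0$.

\emph{The observable.} Write $\Xi=\Xi_T(u)$ and $\Xi'=\Xi_{T'}(u')$. If
$t=2\jb n\le R$, the $n$-th Fourier coefficient of $\Xi'-\Xi$ is that of
$K'_t-K_t$, so it tends to zero in probability. By \eqref{eq:an2}, the norms of
$\Xi$ and $\Xi'$ in $\CC^{-1/2-\kappa/2}$ are bounded in $L^{3/2}(\PP)$. With
probability as close to one as we wish, both therefore lie in a fixed closed
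ball of that space. This ball is compact in $\CC^{-1/2-\kappa}$. Its topology
is thus that of convergence of each Fourier coefficient, and $f$ is uniformly
continuous on it. With \eqref{eq:fT} we get $f_{T'}(\Xi')-f_T(\Xi)\to0$ in
probability, and then in $L^1(\PP)$ by linear growth.

Altogether $m_{T'}\le F_{T'}(u')\le F_T(u)+o(1)\le m_T+o(1)$, which is
\eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:variants}
\leavevmode
\begin{enumerate}[a)]
\item In the body of \cite{BG} the observable is evaluated at $\phi_T$ rather
 than at $\phi$. This gives the same limit: replace $f_T$ by $f\circ\rho_T$.
 Lemma~\ref{lem:BD} is unchanged, and \eqref{eq:fT} still holds because the
 operators $\rho_T$ are uniformly bounded on each $\CC^s$ and fix $\Pi_{T/2}$.
\item If $\lambda=0$, then $\YY,\gamma,\psi,A,B$ vanish, $l=u$ and
 $u'=\theta_Ru$. The argument goes through with Lemma~\ref{lem:mult}a) in place
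 of Lemma~\ref{lem:analytic}.
\end{enumerate}
\end{remark}

\section{Analytic estimates}\label{sec:analytic}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
\textbf{Step 1.} By \eqref{eq:flat},
$\Zb_t=\YY_t+\theta_t(Z_\infty-\YY_\infty)$, so
$\|\Zb_t\|_4\le Q+\|Z_\infty\|_4\le QN$. Consequently
\[
 \|\WW^3_t+3\WW^2_t\Zb_t\|_4\le t^{3/2}Q_t(1+\|Z_\infty\|_4),
\]
and \eqref{eq:an1} follows. The definition of $l$ gives
\[
 I_t(u)=I_t(l)-4\lambda\int_1^tJ_sj_s(\WW^3_s+3\WW^2_s\Zb_s)\,\dd s,\qquad
 K_t=\rho_TI_t(l)-12\lambda\int_1^tj_s^2(\WW^2_s\Zb_s)\,\dd s .
\]
Here $\|I_t(l)\|_{H^1}\lesssim N^2$. By Lemma~\ref{lem:mult}b) and Bernstein's
inequality, the first integrand has $L^6$ norm at most $s^{1/4-3+3/2}Q_sN$. The
second has $H^{3/4}$ norm at most $s^{3/4-3+1}Q_sN$. Both exponents equal
$-5/4$, which proves \eqref{eq:an2}.

\textbf{Step 2.} We have $\|K_\infty\|_2\le QN$, so by interpolation
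\[
 \|K_\infty\|_{H^{5/8}}\le\|K_\infty\|_2^{1/6}\|K_\infty\|_{H^{3/4}}^{5/6}
 \le QN^{11/6}.
\]
Together with \eqref{eq:size}, \eqref{eq:flat}, \eqref{eq:an2} and
Lemma~\ref{lem:mult}c), this gives
\begin{align*}
 \|(1-\theta_t)K_t\|_2&\le t^{-3/4}QN^2, &
 \|\dot\theta_tK_t\|_2&\le t^{-13/8}QN^{11/6},\\
 \|\Zb_t\|_{H^{1/4}}&\le QN^{11/6}, &
 \|\dot Z^\flat_t\|_2&\le t^{-3/2}Q_tN^{11/6}.
\end{align*}
By the Cauchy--Schwarz inequality, the two scalar products in \eqref{eq:psi} are
therefore bounded by
\[
 t^{1/4}Q_tN^2\cdot t^{-3/2}N^{11/6}=t^{-5/4}Q_tN^{23/6}
 \quad\text{and}\quad
 t^{1/2}Q_tN^2\cdot t^{-13/8}N^{11/6}=t^{-9/8}Q_tN^{23/6}.
\]

\textbf{Step 3.} Since $\theta_tK_t\in\Pi_{t/4}$ and
$\|\theta_tK_t\|_{H^1}\le t^{1/4}QN^2$, the bound \eqref{eq:Pbound} gives
$|P^{(1)}_t(\theta_tK_t)|\le t^{-5/4}Q_tN^2$.

By \eqref{eq:P12} and \eqref{eq:size}, the bilinear form associated with
$P^{(2)}_t$ has norm at most $t^{-1}Q_t$ on $L^2$. Let $h$ be the orthogonal
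projection of $\Zb_t$ onto $\Pi_{t^{1/4}/4}\subset\Pi_{t/4}$. Then
\begin{align*}
 |P^{(2)}_t(\Zb_t)|
 &\le t^{-3/2}Q_t\|h\|_{H^1}^2+t^{-1}Q_t\|\Zb_t\|_2\|\Zb_t-h\|_2\\
 &\le(t^{-3/2+3/8}+t^{-1-1/16})\,Q_t\|\Zb_t\|_{H^{1/4}}^2
 \le t^{-17/16}Q_tN^{11/3}.
\end{align*}
Adding the four bounds proves \eqref{eq:an3}.
\end{proof}

\section{Stochastic estimates}\label{sec:stoch}

We use Wick's theorem, the Wiener chaos decomposition, and the fact that all
$L^p(\PP)$ norms, $1\le p<\infty$, are equivalent on Gaussian polynomials of
bounded degree, with constants independent of the number of variables; see
\cite{Ja}. Wick products are denoted by $\llbracket\cdot\rrbracket$.

The covariance $c_t$ has Fourier coefficients
$\hat c_t(n)=|\Lambda|^{-1}\rho_T(n)^2\rho_t(n)^2\jb n^{-2}$, which vanish for
$\jb n\ge t$. By the Hausdorff--Young inequality,
\begin{equation}\label{eq:c}
 \|c_t\|_p\lesssim t^{1-3/p}\qquad(3<p\le\infty).
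\end{equation}
The kernel of $j_t^2$ is $k_t=|\Lambda|\dot c_t$, so
\begin{equation}\label{eq:gdot}
 \dot\gamma_t=144\lambda^2\fint k_t(y)c_t(y)^2\,\dd y .
\end{equation}

\begin{lemma}\label{lem:var}
For $t\ge1$ we have $\operatorname{Var}P_t(\WW^1_t)\lesssim t^{-3}$.
\end{lemma}

\begin{proof}
Let $U_m(y):=\fint\llbracket\WW^1_t(x)^m\,\WW^1_t(x+y)^m\rrbracket\,\dd x$.
Wick's theorem gives
\[
 \fint\WW^3_t(x)\WW^3_t(x+y)\,\dd x
 =U_3(y)+9c_t(y)U_2(y)+18c_t(y)^2U_1(y)+6c_t(y)^3 .
\]
Since $\|\WW^1_t\|_2^2=U_1(0)+c_t(0)$, it follows from \eqref{eq:gdot} that
\begin{equation}\label{eq:chaos}
 P_t(\WW^1_t)-\E P_t(\WW^1_t)=8\lambda^2\fint k_t\,
 \big[U_3+9c_tU_2+18c_t^2\,(U_1-U_1(0))\big].
\end{equation}
For $m=2,3$, the moment $\E U_m(y)^2$ is a sum of $(2m)!$ averages of products
of $2m$ translates of $c_t$. By H\"older's inequality and \eqref{eq:c},
\[
 \E U_m(y)^2\le(2m)!\,\|c_t\|_{2m}^{2m}\lesssim t^{2m-3}.
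\]
For $m=1$ we compute in Fourier variables:
\[
 \E(U_1(y)-U_1(0))^2=2\sum_n(1-\cos(n\cdot y))^2\,\hat c_t(n)^2
 \lesssim|y|^2\sum_{\jb n\le t}\jb n^{-2}\lesssim t|y|^2 .
\]
As $|c_t|\lesssim t$, the square bracket in \eqref{eq:chaos} at the point $y$
has $L^2(\PP)$ norm $\lesssim t^{3/2}(1+t|y|)$. By Lemma~\ref{lem:mult}b), the
$L^2(\PP)$ norm of \eqref{eq:chaos} is $\lesssim t^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stoch}]
The field $\WW^1_t\in\Pi_t$ has pointwise variance $c_t(0)\lesssim t$.
Bernstein's inequality gives
$\E\|\WW^1_t\|_\infty^p\le C_pt^3\,\E\|\WW^1_t\|_p^p\le C_pt^{3+p/2}$ for every
$p$. Hence $\|\WW^1_t\|_\infty\le t^{1/2}Q_t$, and the bounds on $\WW^2$ and
$\WW^3$ follow from \eqref{eq:noise}. Lemma~\ref{lem:mult}b) gives
$|\dot\gamma_t|\lesssim t^{-1}$ and $\|\dot\YY_t\|_\infty\le t^{-3/2}Q_t$, and so
$\|\dot\YY_t\|_{H^{1/4}}\le t^{-5/4}Q_t$. Integration in $t$ completes the proof
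of \eqref{eq:size}.

For \eqref{eq:Pbound} we may assume $t<2T$, since otherwise $P_t=0$. Write
\[
 \WW^1_t=|\Lambda|^{-1/2}\sum_i\xi_i\,\rho_T\rho_t\jb\DD^{-1}e_i,
\]
where the sum is over the finitely many $i$ with $\rho_T\rho_te_i\ne0$, and the
$\xi_i$ are independent standard Gaussians. Then $P_t(\WW^1_t)=q(\xi)$ for a
polynomial $q$ of degree at most six. If $q_k$ is its component in the $k$-th
chaos, then, in Euclidean norms,
\[
 \E\big[|\nabla q(\xi)|^2+|\nabla^2q(\xi)|^2\big]
 =\sum_{k=1}^6\big(k+k(k-1)\big)\E q_k(\xi)^2
 \le36\operatorname{Var}q(\xi)\lesssim t^{-3}
\]
by Lemma~\ref{lem:var}. The quantity under the first expectation is a polynomial
of degree at most ten. Equivalence of moments thus gives
$|\nabla q(\xi)|+|\nabla^2q(\xi)|\le t^{-3/2}Q_t$.

Now let $h\in\Pi_{t/4}$. Since $t/4<T/2$, the multiplier $\rho_T\rho_t$ is the
identity on $\Pi_{t/4}$. Hence $P_t(\WW^1_t+h)=q(\xi+\eta)$, where
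$\eta_i=|\Lambda|^{1/2}(\jb\DD h,e_i)$ and $|\eta|=|\Lambda|^{1/2}\|h\|_{H^1}$.
It follows that $P^{(1)}_t(h)=\nabla q(\xi)\cdot\eta$ and
$P^{(2)}_t(h)=\frac12\eta\cdot\nabla^2q(\xi)\eta$, which proves
\eqref{eq:Pbound}.
\end{proof}

\appendix
\section{Fourier multipliers}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
a) Apply the Cauchy--Schwarz inequality in time to each Fourier coefficient, and
use $\int_0^\infty J_s(n)^2\dd s=\jb n^{-2}$.

b) For $a=1,2$ the symbol of $\rho_T^aJ_t^2$ is $t^{-3}\mu(n/t)$, where
\[
 \mu(\zeta)=-r^{-1}(\rho^2)'(r)\,\rho(rt/T)^a,\qquad r=(t^{-2}+|\zeta|^2)^{1/2}.
\]
This vanishes unless $1/2\le r\le1$ and $t\le2T$. So $\mu$ is supported in the
unit ball, and each of its derivatives is bounded uniformly in $t$ and $T$. Its
inverse Fourier transform $\check\mu$ therefore decays faster than any power,
uniformly in $t$ and $T$. By Poisson summation,
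$k(y)=|\Lambda|\sum_{x\in(2\pi L\mathbb{Z})^3}\check\mu(t(y+x))$, whence
\[
 \fint(1+t|y|)|k(y)|\,\dd y\le\int_{\RR^3}(1+t|y|)|\check\mu(ty)|\,\dd y
 \lesssim t^{-3}.
\]

c) The function $(1-|\cdot|)_+$ is the Fourier transform of a probability
density on $\RR$. So $\theta_t$ is an average of translations, multiplied by
$(1-8/t)_+\le1$, and it contracts every $L^p$. The product formula gives
\[
 |1-\theta_t(n)|+t|\dot\theta_t(n)|\lesssim\min(1,\jb n/t)\le(\jb n/t)^s,
\]
and the second claim follows from Plancherel's theorem.
\end{proof}

\end{document}
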